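\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corl}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{prob}[equation]{Problem}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Covering Boxes by Non-Parallel Hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The minimum modulus theorem for covering systems has a geometric form: if $q_1,q_2,\dots$ grow fast enough, then every cover of $[q_1]\times\dots\times[q_n]$ by pairwise non-parallel hyperplanes uses a hyperplane that depends only on the first $C$ coordinates, where $C$ is independent of $n$. Balister, Bollob\'as, Morris, Sahasrabudhe, and Tiba proved this when $\liminf q_k/k>3$ and gave a counterexample with $\liminf q_k/k=1$. We determine the critical constant. It is $c_0=1.742\ldots$, the solution $c>1$ of
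\[
2^{c/(c-1)}=1+\frac{c^2}{c-1}.
\]
The covers below $c_0$ are built by recording colors in domains, a device used by Bernshteyn and Kostochka for DP-colorings of hypergraphs.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Covering systems and boxes}

Throughout, $[n]=\{1,\dots,n\}$, the symbol $(a,b]$ denotes an interval of integers, and logarithms are natural. Let $q_1,q_2,\ldots\ge2$ be integers and let $Q_n=[q_1]\times\dots\times[q_n]$. A \emph{hyperplane} in $Q_n$ is obtained by prescribing the values of some coordinates, called its \emph{fixed coordinates}. Two hyperplanes are \emph{parallel} if they have the same fixed coordinates.

When $q_k$ is the $k$th prime, the Chinese Remainder Theorem turns a cover of $Q_n$ by non-parallel hyperplanes into a covering system of the integers with distinct square-free moduli. Erd\H os \cite{Erd} asked whether the least modulus of a covering system with distinct moduli can be arbitrarily large, and Hough \cite{Hou} proved that it cannot.

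\begin{defn}
The sequence $(q_k)$ has the \emph{minimum modulus property} if there is $C$ such that, for all $n$, every cover of $Q_n$ by pairwise non-parallel hyperplanes includes a hyperplane whose fixed coordinates all lie in $[C]$.
\end{defn}

By Hough's theorem, the primes have this property. Using the sieve they developed in \cite{BBMST1}, Balister, Bollob\'as, Morris, Sahasrabudhe, and Tiba showed that linear growth is enough.

\begin{theo}[{\cite[Theorem 1.4 and Proposition 4.1]{BBMST2}}]\label{theo:BBMST}
Every sequence with $\liminf q_k/k>3$ has the minimum modulus property. Some sequence with $\liminf q_k/k=1$ does not have it.
\end{theo}

The constant $3$ comes from a second moment estimate, and the constant $1$ comes from choosing hyperplanes greedily. Let $c^*$ be the infimum of all $c$ such that $\liminf q_k/k>c$ implies the minimum modulus property. Theorem~\ref{theo:BBMST} gives $1\le c^*\le3$ and leaves the value of $c^*$ open. We know of no later improvement of either bound. Non-parallel covers of boxes have recently also been used to construct covering systems of polynomial rings \cite{WM}.

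\subsection{Unary families}

We use the language of Bernshteyn and Kostochka \cite{BK}. A hyperplane is identified with the partial map $\phi$ that sends each fixed coordinate to its prescribed value, or \emph{color}. A point $x$ \emph{avoids} $\phi$ if $\phi\not\subseteq x$, and it is an \emph{$\F$-coloring} if it avoids every member of the family $\F$. A family is \emph{unary} if its members have distinct domains. Thus a non-parallel cover is a unary family with no coloring. The \emph{weight} of a map with domain $R$, and of $R$ itself, is $w(R)=\prod_{k\in R}1/q_k$.

With two colors, Bernshteyn and Kostochka showed that being unary costs very little. One of their tools is the following step \cite[\S2.3 and Lemma 3.1]{BK}. Take two disjoint copies of an uncolorable family and a new vertex $v$. Extend the maps of one copy by $(v,0)$ and those of the other by $(v,1)$. The result is uncolorable, and no domain is repeated, because the color of $v$ is recorded by the rest of the domain. We apply this step to many colors and many families at once. A related recursion for congruences appears in \cite{FFKPY}.

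\subsection{Results}

On $(1,\infty)$ the function $(2^p-1)/p$ increases and $p/(p-1)$ decreases. From now on, $p=2.347\ldots$ is the point at which they agree, and
\begin{equation}\label{eq:c0}
c_0=\frac{2^p-1}{p}=\frac{p}{p-1}=1.742\ldots.
\end{equation}

\begin{theo}\label{theo:cover}
If $\limsup q_k/k<c_0$, then for every $C$ some $Q_n$ has a cover by pairwise non-parallel hyperplanes, none of which fixes a coordinate in $[C]$.
\end{theo}

\begin{theo}\label{theo:color}
If $\liminf q_k/k>c_0$, then $(q_k)$ has the minimum modulus property.
\end{theo}

\begin{corl}
We have $c^*=c_0$.
\end{corl}

We prove Theorem~\ref{theo:cover} in Section~\ref{sec:constr}. Agreeing with a given point in $r$ coordinates means matching $2^r$ maps with distinct domains. The recording step turns this supply of domains into many separate covers, each of which disposes of the neighborhood of one point.

Theorem~\ref{theo:color} is proved in Section~\ref{sec:color}, using the tools of Section~\ref{sec:tools}. As coordinates are exposed, different maps can be left with the same domain, and we track these multiplicities. At scale $J$, the maps whose multiplicity approaches the level needed for the construction have total weight $J^{1-\Omega(1)}$. After exposing $o(J)$ further coordinates, we can hand them to the Local Lemma. Some coordinates are then exposed out of turn, so each coordinate gets a short list of colors rather than a single one.

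Applying the Local Lemma scale by scale is Hough's strategy, and moment bounds for multiplicities are used in \cite{Hou,BBMST1,BBMST2}. The idea of setting dangerous constraints aside goes back to Beck \cite{Beck}.

Our arguments do not reach the critical case.

\begin{prob}
Does the sequence $q_k=\lceil c_0k\rceil$ have the minimum modulus property?
\end{prob}

\section{Constructions}\label{sec:constr}

A cover of a box restricts to a cover of any smaller box, and $C$ may be increased freely. Hence, for Theorem~\ref{theo:cover}, we may assume that $q_k=\lceil k/\theta\rceil$ with $1/c_0<\theta<1$. In this section asymptotic notation refers to $J\to\infty$.

\subsection{Recording colors in domains}

Fix $M$ and a set $V$ of coordinates. A \emph{labeled map} is a pair $(\phi,i)$, where $\phi$ is a possibly empty partial map on $V$ and $i\in[M]$. Its \emph{type} is $(\dom(\phi),i)$. A \emph{system of size $T$} on $V$ is a list $\mathcal C_1,\dots,\mathcal C_T$ of sets of labeled maps such that:
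\begin{itemize}[label=--]
\item for each $j$, every point of $\prod_{k\in V}[q_k]$ extends the map of some member of $\mathcal C_j$;
\item no type occurs twice in the entire list.
\end{itemize}
The singletons $\{(\varnothing,i)\}$ form a system of size $M$ on $\varnothing$.

\begin{lemma}\label{lemma:record}
If there is a system of size $T$ on $V$ and $k\notin V$, then there is a system of size $T+\lfloor T/q_k\rfloor$ on $V\cup\{k\}$.
\end{lemma}
\begin{proof}
Form $\lfloor T/q_k\rfloor$ disjoint groups, each consisting of $q_k$ sets of the system. For each group $\mathcal D_1,\dots,\mathcal D_{q_k}$, append to the list the set
\[
\{(\phi\cup\{(k,c)\},i):c\in[q_k],\ (\phi,i)\in\mathcal D_c\}.
\]
This set covers every point. The new types involve $k$, so they differ from the old ones. They differ from each other because deleting $k$ leaves distinct old types.
\end{proof}

\begin{lemma}\label{lemma:many}
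If $M=J^{a+o(1)}$ with $a>1$, then there is a system of size at least $J^{(a-\theta)/(1-\theta)-o(1)}$ on some interval $(J,K]$.
\end{lemma}
\begin{proof}
Let $T_J=M$ and $T_k=T_{k-1}+\lfloor T_{k-1}/q_k\rfloor$ for $k>J$. By Lemma~\ref{lemma:record}, there is a system of size $T_k$ on $(J,k]$. Let $K\ge J$ be the first index with $T_K<q_{K+1}\log J$. It exists because $T_k$ grows at most like $k^\theta$, and $K>J$ because $a>1$.

For $J<k\le K$ we have $T_k\ge T_{k-1}(1+(1-1/\log J)/q_k)$. Therefore
\[
M(K/J)^{\theta-o(1)}=O(T_K)=O(K\log J),
\]
which gives $K\ge J^{(a-\theta)/(1-\theta)-o(1)}$. Finally, $T_K\ge T_{K-1}\ge q_K\ge K$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:cover}}

Put $\alpha=2^p/c_0$, so that $\alpha\log2>1$. Let
\[
S=(C,J],\qquad r=\lfloor\alpha\log J\rfloor,\qquad M=\lfloor2^r/(\log J)^3\rfloor.
\]
Give each nonempty subset of $S$ an independent uniform label from $[M]$. The probability that a given $r$-set has no subset with a given label is at most $\exp(-(\log J)^3/2)$. There are only $\exp(O(\log^2J))$ such pairs. So we can fix a labeling in which every $r$-subset of $S$ has subsets with all $M$ labels.

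Take a system $\mathcal C_1,\dots,\mathcal C_T$ on $(J,K]$ from Lemma~\ref{lemma:many}, with $a=\alpha\log2$. Choose independent uniform points $y^1,\dots,y^T$ of $\prod_{k\in S}[q_k]$. We have $\sum_{k\in S}1/q_k=(\theta+o(1))\log J$, and the $r$ largest terms of this sum contribute $O(\log\log J)$. Hence $y^j$ agrees with a given point in at least $r$ coordinates with probability at least
\[
\pi=\prod_{k\in S}\Bigl(1-\frac1{q_k}\Bigr)\cdot\frac{((\theta-o(1))\log J)^r}{r!}=J^{-\theta+\alpha+\alpha\log(\theta/\alpha)-o(1)}.
\]
Thus $T\pi\ge J^{f(\theta)-o(1)}$, where
\[
f(\theta)=\frac{\alpha\log2-\theta}{1-\theta}-\theta+\alpha+\alpha\log(\theta/\alpha).
\]
The function $f$ increases on $(0,1)$, since $\alpha\log2>1$. At $\theta=1/c_0$ we have $1/(1-\theta)=p$ and $\alpha=\theta2^p$, so \eqref{eq:c0} gives $f(1/c_0)=(2^p-1-p)/c_0=1$. Hence $f(\theta)>1$. The box on $S$ has $\exp(O(J\log J))$ points, and $T\pi\ge J^{1+\Omega(1)}$. By the union bound, we can choose the $y^j$ so that every point of this box agrees with some $y^j$ in at least $r$ coordinates.

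Let $\F$ consist of the maps $\phi\cup(y^j|_F)$, where $j\in[T]$, $(\phi,i)\in\mathcal C_j$, and $F\subseteq S$ has label $i$. The domain of such a map determines $F$, hence the type of $(\phi,i)$, hence $\phi$ and $j$. So $\F$ is unary, and its domains lie in $(C,K]$.

Given $x\in Q_K$, choose $j$ and an $r$-set $Z\subseteq S$ on which $x$ agrees with $y^j$. Then choose $(\phi,i)\in\mathcal C_j$ with $\phi\subseteq x$, and $F\subseteq Z$ with label $i$. The map $\phi\cup(y^j|_F)$ belongs to $\F$ and is contained in $x$. \qed

\section{Probabilistic tools}\label{sec:tools}

\subsection{Moments of multiplicities}

Consider finitely many independent variables, where the variable $v$ is uniform on $[q_v]$. Let $\G$ be a finite multiset of partial assignments, and let $m(R)$ be the number of its members with domain $R$. An algorithm exposes variables one at a time. Its choices depend only on the values already seen and on outside randomness. When it stops, let $m'(R)$ be the number of members that agree with all exposed values and whose set of unexposed variables is $R$.

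\begin{lemma}\label{lemma:moment}
Let $P>1$. For each $v$ choose $s_v\in(0,1)$, and put
\[
\lambda_v=s_v^{1-P},\qquad\kappa_v=(1-s_v)^{1-P}-1,\qquad\omega(R)=\prod_{v\in R}\lambda_v/q_v.
\]
If the sum of $\kappa_v/q_v$ over the exposed variables never exceeds $\mu$, then
\[
\E\sum_R\omega(R)m'(R)^P\le e^\mu\sum_R\omega(R)m(R)^P.
\]
\end{lemma}
\begin{proof}
Consider the exposure of one variable $v$ and a set $R\not\ni v$. Let $a$ and $b$ be the current multiplicities of $R$ and $R\cup\{v\}$. Write $b=\sum_cb_c$ according to the color prescribed at $v$. By convexity, applied twice,
\[
\frac1{q_v}\sum_c(a+b_c)^P\le a^P+\frac{(a+b)^P-a^P}{q_v}\le\Bigl(1+\frac{\kappa_v}{q_v}\Bigr)a^P+\frac{\lambda_v}{q_v}b^P.
\]
Multiply by $\omega(R)$ and sum over $R$. This shows that the current value of $\sum\omega m^P$, divided by the product of $1+\kappa_v/q_v$ over the exposed variables, is a supermartingale.
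\end{proof}

\subsection{Resampling}\label{sub:MT}

This subsection contains nothing new. It is the analysis of Moser and Tardos \cite{MT}, in the layered form of Kolipaka and Szegedy \cite{KS}, with the distributional bound of Haeupler, Saha, and Srinivasan \cite{HSS}. We include it because we shall need the layers themselves.

For each coordinate $u$, let $Y_u^0,Y_u^1,\dots$ be identically distributed samples. All samples are independent, and together they form the \emph{table}. We are given finitely many events $\xi$, each involving a nonempty set of at most $t$ coordinates. Write $w(\xi)$ for the probability of $\xi$. Assume that the events involving any one coordinate have total probability at most $\eta$, where $t\sqrt\eta\le1/4$. Initially the current sample at $u$ is $Y_u^0$. A \emph{step} picks, by any rule, an event that holds for the current samples, and advances each of its coordinates to the next sample.

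At any moment, the \emph{history} of a set $S$ of coordinates is defined as follows. Scan the steps backward, and keep a step if its event meets $S$ or meets an event already kept. The kept steps that meet no later kept step form the first layer. Remove them and repeat to obtain the deeper layers. Then each layer consists of disjoint events, each event of the first layer meets $S$, and each other event meets an event of the preceding layer. Any finite sequence $H$ of nonempty layers with these properties is a \emph{possible history} of $S$. Its weight $w(H)$ is the product of the probabilities of its events, counted with repetition.

If an event of a history involves $u$, then at that step the index of the sample at $u$ was the number of events in deeper layers that involve $u$. So $H$ specifies disjoint sets of samples on which its events must hold. When they do, we say that the table \emph{fits} $H$, and this has probability $w(H)$. Let $r_H(u)$ be the number of events of $H$ involving $u$. Fitting $H$ does not depend on the samples $Y_u^r$ with $r\ge r_H(u)$. If $H$ is the history of $S$, then the current sample at $u\in S$ has index $r_H(u)$.

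\begin{lemma}\label{lemma:MT}
\begin{enumerate}[label=\upshape(\alph*),wide]
\item The possible histories of $S$ have total weight at most $(1+2\eta)^{|S|}$. Those with at least $k$ events have total weight at most $\eta^{k/2}(1+2\sqrt\eta)^{|S|}$.
\item The possible histories with first layer $\{\xi_1,\dots,\xi_k\}$ have total weight at most $\prod_j2w(\xi_j)$. Those with first layer $\{\xi\}$ and at least $N$ other events have total weight at most $2w(\xi)\eta^{N/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first bound, use induction on the maximum number of layers. The first layer contains at most one event through each $u\in S$, and the remaining layers form a possible history of the coordinates of the first layer. So the total weight is at most $(1+\eta(1+2\eta)^t)^{|S|}\le(1+2\eta)^{|S|}$. For the second bound, multiply each $w(\xi)$ by $\eta^{-1/2}$ and repeat the argument with $\sqrt\eta$ in place of $\eta$. Part (b) follows by applying (a) to the coordinates of the first layer.
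\end{proof}

Consequently, for any event $U$ that depends on $S$ and any collection $\mathcal H$ of possible histories of $S$,
\begin{equation}\label{eq:HSS}
\P[\text{at some moment $U$ holds and the history of $S$ is in $\mathcal H$}]\le\P[U]\sum_{H\in\mathcal H}w(H).
\end{equation}

\section{Colorings}\label{sec:color}

We now prove Theorem~\ref{theo:color}. Fix $\theta<1/c_0$ such that $q_u\ge u/\theta$ for all large $u$. Then
\[
\sum_{a<u\le b}1/q_u\le\theta\log(b/a)+O(1)\qquad(1\le a\le b).
\]
By \eqref{eq:c0},
\[
\sigma:=p(1-\theta)-1>0\qquad\text{and}\qquad g:=\theta(2^p-1)-p+1<1.
\]
Fix $\gamma$ with $\max\{g,0\}<\gamma<1$, and fix $\eps>0$ with $22\eps\le\min\{\sigma,\gamma-g,1-\gamma,1/4\}$. Put $\ell=\lceil1/\eps\rceil$ and $N=\lceil4/\eps\rceil$.

\subsection{Lists and items}

Each coordinate $u$ gets $\ell$ \emph{slots} $(u,0),\dots,(u,\ell-1)$, with values in $[q_u]$. The slot $(u,0)$ is \emph{primary}. A \emph{list} for $u$ is an assignment to its slots. A \emph{condition} is a partial assignment to slots, and its weight is the product of $1/q_u$ over these slots. Our table consists of independent uniform lists $Y_u^0,Y_u^1,\dots$ for each $u$.

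\begin{lemma}\label{lemma:growth}
For all $a,b>0$ there is $\nu=\nu(a,b)>0$ such that the following holds for large $z$. Let $\G$ be a multiset of conditions on the coordinates in $[z]$, each using at most one slot per coordinate. Suppose that at most $M\le2z$ members share a domain. Let an algorithm look adaptively at lists $Y_u^r$ with $r\le N$, and suppose that the sum of $1/q_u$ over the coordinates it looks at never exceeds $\nu\log z$.

Let $m^*(R)$ count the members of $\G$ whose domain contains $R$ and each of whose other slots has the prescribed value in some list that was looked at. Then
\[
\E\sum_{R:\,m^*(R)>Mz^b}w(R)m^*(R)\le z^{-a}.
\]
\end{lemma}
\begin{proof}
For each slot, take one variable for each index $r\in\{0,\dots,N\}$, and one dummy variable that is never exposed. Replace each member of $\G$ by all copies obtained by choosing one of these $N+2$ variables for each of its slots. At most $M$ copies share a domain. Moreover, $m^*(R)$ is at most the final multiplicity of the dummy copy of $R$.

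Apply Lemma~\ref{lemma:moment} with $s_v=1-1/P$, so that $1\le\lambda_v\le e$ and $\kappa_v\le P^P$. If $\nu=P^{-P}/(\ell(N+1))$, then we may take $\mu=\log z$. The initial sum is at most
\[
M^P\prod_{u\le z}\bigl(1+e\ell(N+2)/q_u\bigr)\le M^Pz^{3\ell(N+2)}.
\]
So the expectation in the statement is at most $(Mz^b)^{1-P}M^Pz^{1+3\ell(N+2)}$. This is at most $z^{-a}$ when $P$ is large enough.
\end{proof}

The remaining parameters are chosen in this order:
\[
\beta=\min\Bigl\{\frac12,\frac{\nu(3,\eps)}3\Bigr\},\quad
k_0=\Bigl\lceil\frac2{\beta\eps}\Bigr\rceil,\quad
A=k_0+2,\quad
\eps'=\frac{\beta\eps}4,\quad
\delta=\min\Bigl\{1,\frac{\nu(A+4,\eps')}4\Bigr\},
\]
then a large integer $L$, and finally a large $J_0$. Asymptotic notation now refers to $J_0\to\infty$. Implied constants may depend on the sequence $(q_k)$ and on all parameters other than $J_0$. Put $J_{i+1}=J_i^{1+\delta}$ and $C=J_0^{1/\beta}$.

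Let $\F$ be a unary family on $Q_n$ in which every domain contains a coordinate larger than $C$. We must find an $\F$-coloring.

The \emph{top} of $\phi\in\F$ is $z=\max\dom(\phi)$. Given $\pi\colon\dom(\phi)\to\{0,\dots,\ell-1\}$, let $\phi^\pi$ be the condition that prescribes $\phi(u)$ at the slot $(u,\pi(u))$. We call $\phi^\pi$ an \emph{item} if $|\phi|\le(\log z)^2$ and $\pi(u)>0$ for at most $L$ coordinates $u>z^\beta$. Its \emph{top slot} is $(z,\pi(z))$. Distinct items have distinct domains.

Once every coordinate has a list, call a slot \emph{hit} if it is the top slot of a satisfied item. We shall give each coordinate the value of its first slot that is not hit.

\subsection{The process}

The lists are produced in stages. At any moment some coordinates are \emph{exposed}, meaning that their current lists have been looked at. An unexposed coordinate $u$ has current list $Y_u^0$. A condition is \emph{live} if it agrees with the current lists of the exposed coordinates, and its \emph{residue} is its restriction to the unexposed coordinates. Its \emph{current weight} is the weight of its residue if it is live, and $0$ otherwise. This is the conditional probability that the current lists satisfy it.

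First expose all coordinates up to $J_0$. When discussing stage $i\ge0$, we write
\[
J=J_i,\qquad\eta=\eta_i=J^{-\eps},\qquad t=(\beta^{-1}\log J)^2.
\]
The \emph{block} of the stage is $(J,J_{i+1}]$, and its \emph{window} is $(J,J^{1/\beta}]$. At the start of a stage, the lists of the exposed coordinates become final. We delete the items that are not live and replace the others by their residues, remembering their tops.

Items with top beyond the window are \emph{waiting}. At stage $0$ this includes all items. Every other item that has not been set aside is \emph{regular}, \emph{pending}, or \emph{frozen}. Let $m_i(R)$ be the number of regular items with domain $R$. We maintain two invariants.
\begin{enumer}[label=(I\arabic*)]
\end{enumerate}
\begin{enumerate}[label=(I\arabic*)]
\item\label{I1} The top $z$ of a regular item is unexposed, and its domain $R$ satisfies
\[
m_i(R)\le M_i(z):=z^{1-10\eps}(J/z)^\theta.
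\]
\item\label{I2} Frozen items are nonempty, and those involving any one coordinate have total weight at most $\eta$.
\end{enumerate}
A regular item with domain $R$ has \emph{level} $h$ if $2^h\le m_i(R)<2^{h+1}$. It is \emph{crowded} if $m_i(R)>z^{-\eps}M_i(z)$. The crowded, pending, and frozen items are \emph{active}.

Stage $i$ begins by exposing its block. It then repeats the following two moves until neither applies.
\begin{itemize}[label=--]
\item If a frozen item has all its coordinates exposed and is satisfied, resample these coordinates and look at their new lists.
\item Otherwise, if the active items involving some unexposed coordinate have total current weight at least $\eta_{i+1}$, expose that coordinate.
\end{itemize}
Ties are broken by a fixed rule. Only coordinates in the window are exposed. At the end of the stage, each live item is treated by the first applicable rule below. Live waiting items to which no rule applies keep waiting.
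\begin{enumerate}[label=(E\arabic*)]
\item An item with empty residue is set aside as \emph{complete}.
\item An active item becomes frozen.
\item A regular item whose top is now exposed becomes pending.
\item\label{E4} A regular item of level $h$ stays regular, unless more than $2^{h+1}z^{\eps'}$ items of level $h$ covered by this rule share the domain of its residue. In that case it is set aside as \emph{discarded}.
\item\label{E5} A waiting item whose top $z$ lies in the next window becomes regular, unless more than $z^\eps$ such items share the domain of its residue. In that case it is discarded.
\end{enumerate}
Invariant \ref{I2} holds at the next stage by the stopping rule. Invariant \ref{I1} holds because $z^\eps\le M_{i+1}(z)$ and $4z^{\eps'-\eps}M_i(z)\le M_{i+1}(z)$. A frozen item never becomes complete.

During stages $i$ and $i+1$ we monitor the items that were regular at the start of stage $i$. For a set $R$ of slots with largest coordinate $z$, let $m^h(R)$ count those with top $z$ and level $h$ whose domain contains $R$ and each of whose other slots has the prescribed value in some list looked at so far. Let $m^*(R)=\sum_hm^h(R)$, and let
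\[
X_i(z)=\sum_h\ \sum_{R:\,m^h(R)>2^{h+1}z^{\eps'}}w(R)m^h(R),
\]
where $R$ has largest coordinate $z$. These quantities never decrease. The process \emph{halts} in stage $i$ as soon as one of the following happens.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} At the start of the stage, the active items have total weight greater than $J^{\gamma+\eps}$.
\item\label{H2} More than $J^{\gamma+4\eps}$ coordinates outside the block are about to have been exposed in the stage.
\item\label{H3} A coordinate is about to be resampled for the $(N+1)$st time.
\item\label{H4} For some $z$, either $X_i(z)$ or $X_{i-1}(z)$ exceeds $z^{-A}$.
\end{enumerate}
If it does not halt, the process ends once $J_i\ge n$. In all expectations below, quantities attached to moments after a halt are taken to be $0$.

We record two estimates. The first comes from \S\ref{sub:MT}, which applies to each stage by \ref{I2}, with the frozen items as events. By \eqref{eq:HSS} and Lemma~\ref{lemma:MT}, a stage multiplies the current weight of a condition $U$ by at most $(1+2\eta_i)^{|U|}$ in expectation. Since $\sum_{j\ge i}\eta_j=(1+o(1))\eta_i$, we obtain the following.
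\begin{equation}\label{eq:spread}
\parbox{0.85\textwidth}{From the start of stage $i$ to the start of any later stage, the current weight of $U$ is multiplied by at most $(1+4\eta_i)^{|U|}$ in expectation.}
\end{equation}

For the second estimate, let $z$ lie in the window of stage $i$. Let $S_1,\dots,S_k$, where $k\ge0$, be disjoint sets of at most $t$ coordinates each, not containing $z$. Consider the sets $R$ with largest coordinate $z$ that meet every $S_j$ and lie in the domain of a regular item. Their coordinates exceed $J\ge z^\beta$, so they contain at most $L$ non-primary slots. Choosing first the slots at $z$ and in the $S_j$, then the other non-primary slots, and then the other primary slots, we get
\begin{equation}\label{eq:count}
\sum_Rw(R)\le z^{-1+o(1)}(z/J)^\theta(\ell t/J)^k.
\end{equation}
Together with \ref{I1} and \ref{H4}, this shows that, throughout stages $i$ and $i+1$ and until a halt,
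\begin{equation}\label{eq:calm}
\sum_Rw(R)m^*(R)\le4M_i(z)z^{\eps'}\sum_Rw(R)+X_i(z)\le z^{-8\eps}(\ell t/J)^k+z^{-A}.
\end{equation}

\subsection{The process rarely halts}

The next lemma is where the constant $c_0$ enters.

\begin{lemma}\label{lemma:crowded}
The expected total weight of the crowded items at stage $i$ is at most $J_i^\gamma$.
\end{lemma}
\begin{proof}
Write $J=J_i$ and fix $z$ in the window of stage $i$. We use Lemma~\ref{lemma:moment} with $P=p$, choosing the numbers $s_v$ so that:
\begin{itemize}[label=--]
\item primary slots of coordinates up to $J$ have $\lambda_v=2^{p-1}$ and $\kappa_v=2^{p-1}-1$;
\item other primary slots have $\lambda_v=1+\eps$ and $\kappa_v=O(1)$;
\item non-primary slots have $\kappa_v=\eps/\ell$ and $\lambda_v=O(1)$.
\end{itemize}
For each stage $j\le i$ whose window contains $z$, let $\Phi_j=\sum_R\omega(R)m_j(R)^p$, summed over the domains with top $z$. There are $O(1)$ such stages. At the first of them $m_j(R)\le z^\eps$ by \ref{E5}. Counting domains as in \eqref{eq:count}, we get
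\[
\Phi_j\le z^{p\eps-1+o(1)}J^{\theta2^{p-1}}(z/J)^{\theta(1+\eps)}.
\]

Now condition on the start of such a stage $j<i$, and write $m_{j+1}=m'+m''$. Here $m'$ counts the items that also agree with the initial lists $Y_u^0$ of all coordinates exposed in stage $j$. Apply Lemma~\ref{lemma:moment} to the slots of the initial lists, treating the other lists as outside randomness. By \ref{H2}, coordinates outside the block contribute $O(1)$ to $\mu$. Therefore
\[
\E\sum_R\omega(R)m'(R)^p\le O(1)\,(J_{j+1}/J_j)^{\theta(2^{p-1}-1+\eps)}\Phi_j.
\]

An item counted by $m''$ has a nonempty history. Let $t_j$ be the value of $t$ at stage $j$. By \eqref{eq:HSS} and Lemma~\ref{lemma:MT}(a), the expected current weight of the item on this event is at most $4t_j\eta_j$ times its weight at the start of the stage. The same is true with $\omega$ in place of $w$, because $\lambda_v\ge1$. By \ref{E4}, level $h$ contributes at most $2^{h+1}z^{\eps'}$ to each $m''(R)$, and there are $O(\log z)$ levels. Hence
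\[
\E\sum_R\omega(R)m''(R)^p\le O(\log z)^{p-1}(2z^{\eps'})^{p-1}\cdot4t_j\eta_j\,\Phi_j\le\Phi_j,
\]
where we used $\eta_j\le z^{-\beta\eps}=z^{-4\eps'}$.

Combine these bounds using $(m'+m'')^p\le2^{p-1}((m')^p+(m'')^p)$, and multiply over the $O(1)$ stages. This gives
\[
\E\Phi_i\le z^{-1+4\eps}(z/J)^\theta J^{\theta(2^p-1)}.
\]
The crowded items with top $z$ have total weight at most $\Phi_i/(z^{-\eps}M_i(z))^{p-1}$. The expectation of this is at most $z^{-1+20\eps}(z/J)^{-\sigma}J^g$. Summing over $z>J$ gives $O(J^{g+20\eps})\le J^\gamma$.
\end{proof}

\begin{lemma}\label{lemma:pending}
The expected total weight of the items that become pending at the end of stage $i$ is at most $J_i^\gamma$.
\end{lemma}
\begin{proof}
Condition on the start of the stage. By \ref{H1}, we may assume that the frozen items have total weight at most $W=J^{\gamma+\eps}$. The top of a pending item lies outside the block. So it suffices to bound the expected number of regular items $\psi$ such that the top $z$ of $\psi$ is exposed outside the block, at a moment $\tau$ say, and the current lists satisfy $\psi$ at the end of the stage. Let $H$ be the history, at the end of the stage, of the set of coordinates of $\psi$ that are resampled after $\tau$.

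By \ref{I1} and \eqref{eq:count}, the regular items have total weight at most $J^{1/\beta}$. If $H$ has at least $k_0$ events, then so does the history of all coordinates of $\psi$. By \eqref{eq:HSS} and Lemma~\ref{lemma:MT}(a), this case contributes at most $2J^{1/\beta}\eta^{k_0/2}\le2$.

Next fix a possible history $H$ with fewer than $k_0$ events and with first layer $\{\xi_1,\dots,\xi_k\}$, where $k\ge0$. Condition on the table fitting $H$. If $H$ is the history above, then each coordinate $u$ of $\psi$ ends the stage with the list $Y_u^r$, where $r$ is the larger of $r_H(u)$ and the index of the current list of $u$ at time $\tau$. Our conditioning does not involve these lists.

Let $R$ be the set of slots of $\psi$ for which this list has not been looked at before $\tau$. Then $R$ contains the top slot of $\psi$, and it must meet each $\xi_j$. Given everything seen before $\tau$, the probability that these lists satisfy $\psi$ is either $0$ or $w(R)$. In the second case $\psi$ is counted by $m^*(R)$. So \eqref{eq:calm} bounds the sum over all $\psi$ with top $z$. We apply it with the sets of coordinates of those $\xi_j$ that do not involve $z$.

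At most $J^{\gamma+4\eps}$ coordinates $z$ are exposed outside the block, and at most $kt$ lie in the first layer. With $x=\ell t/J$, the contribution of $H$ is therefore at most
\[
w(H)\bigl(J^{\gamma-4\eps}x^k+ktJ^{-8\eps}x^{k-1}+J^{1-A}\bigr).
\]
By Lemma~\ref{lemma:MT}(b), the histories with $k$ events in the first layer have total weight at most $(2W)^k/k!$. Since $2Wx\le1$, $2W\le J$, and $k<k_0$, the sum over $H$ is $O(J^{\gamma-4\eps}+WtJ^{-8\eps})+o(1)$. Together with the first case, this is less than $J^\gamma$.
\end{proof}

Let $\mathcal E$ be the event that the process does not halt and that the final lists satisfy no discarded item.

\begin{lemma}\label{lemma:success}
We have $\P[\mathcal E]=1-o(1)$.
\end{lemma}
\begin{proof}
Let $a_i$ be the expected total weight of the active items at the start of stage $i$. Then $a_0=0$. By \eqref{eq:spread} and Lemmas~\ref{lemma:crowded} and \ref{lemma:pending},
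\[
a_{i+1}\le2a_i+J_i^\gamma+J_{i+1}^\gamma.
\]
So $a_i\le3J_i^\gamma$, and \ref{H1} occurs in stage $i$ with probability at most $3J^{-\eps}$.

Whenever a coordinate outside the block is about to be exposed, the conditional expected number of satisfied active items involving it is at least $\eta_{i+1}\ge J^{-2\eps}$. Each item is counted at most $t$ times, and only if it is satisfied at some moment. By \eqref{eq:HSS}, the expected number of such exposures is at most $2tJ^{\gamma+3\eps}$. Hence \ref{H2} has probability at most $2tJ^{-\eps}$.

If \ref{H3} occurs, then the table fits a history with one event in its first layer and at least $N$ other events. By Lemma~\ref{lemma:MT}(b), this has probability at most $2J\eta^{N/2}\le2/J$.

For $z$ in the window of stage $i$, the coordinates exposed in stages $i$ and $i+1$ satisfy
\[
\sum1/q_u\le3\delta\log J+O(1)\le4\delta\log z.
\]
Applying Lemma~\ref{lemma:growth} to each level shows that the final value of $X_i(z)$ has expectation at most $z^{-A-3}$. So the probability that some $X_i(z)$ triggers \ref{H4} is at most $\sum_{z>J}z^{-3}\le1/J$. Summed over all stages, the four bounds give $o(1)$.

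It remains to consider discarded items. Those with top $z$ discarded by \ref{E4} in stage $i$ have total weight at most $X_i(z)\le z^{-A}$, and this happens in $O(1)$ stages. When \ref{E5} is applied to $z$, we have $J_{i+1}<z^{2\beta}$. So all coordinates exposed since the beginning of the process satisfy $\sum1/q_u\le3\beta\log z$. By Lemma~\ref{lemma:growth} with $M=1$, the items with top $z$ discarded by \ref{E5} have expected total weight at most $z^{-3}$. By \eqref{eq:spread}, the probability that the final lists satisfy a discarded item is $O(\sum_{z>C}z^{-3})=o(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:color}}

On $\mathcal E$, every satisfied item is complete and was never frozen. It was therefore regular at the start of the stage in which its top was exposed, and all its coordinates were exposed by the end of the next stage. We use this to show that hit slots are sparse.

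\begin{lemma}\label{lemma:hits}
Let $k=O(1)$, let $U$ be a condition, and let $v_1,\dots,v_k$ be distinct slots outside its domain, at coordinates $z_1\le\dots\le z_k$. For each $i$, consider the event that $\mathcal E$ holds, the final lists satisfy $U$, and every $v_j$ is hit and was exposed in stage $i$. Its probability is at most
\[
2\cdot8^{|U|}\,w(U)\prod_j2z_j^{-8\eps}.
\]
\end{lemma}
\begin{proof}
Condition on the start of stage $i$. We may assume that $U$ is live, with residue $U'$. If the event occurs, choose for each $j$ a satisfied regular item $\psi_j$ with top slot $v_j$. Let $V$ be the restriction of $U'$ to the slots used by the $\psi_j$, and put
\[
V_j=V\cup\psi_1\cup\dots\cup\psi_{j-1}.
\]
By the ordering of the $z_j$, the slot $v_j$ does not occur in $V_j$. Every slot of $V_j$ has been seen with its prescribed value by the end of stage $i+1$. So \eqref{eq:calm} gives
\begin{equation}\label{eq:context}
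\sum_\psi w(\psi\setminus V_j)\le2z_j^{-8\eps},
\end{equation}
where $\psi$ ranges over the regular items of stage $i$ that have top slot $v_j$ and are compatible with $V_j$.

Whether \eqref{eq:context} holds depends only on $V_j$ and on the start of stage $i$. We may therefore take a union bound over the tuples $(V,\psi_1,\dots,\psi_k)$ that satisfy it for all $j$. For such a tuple,
\[
w(U'\cup\psi_1\cup\dots\cup\psi_k)=w(U')\prod_jw(\psi_j\setminus V_j).
\]
There are at most $2^{|U|}$ choices of $V$. Summing over $\psi_k,\dots,\psi_1$ in turn, we see that these unions have total weight at most $2^{|U|}w(U')\prod_j2z_j^{-8\eps}$.

By \eqref{eq:spread}, the probability that such a union is finally satisfied exceeds its weight by a factor of at most $(1+4\eta_i)^{|U|+kt}\le2^{|U|+1}$. Again by \eqref{eq:spread}, the current weight of $U$ at the start of stage $i$ has expectation at most $2^{|U|}w(U)$.
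\end{proof}

We claim that, with probability $1-o(1)$, the event $\mathcal E$ holds and none of the following occurs.
\begin{enumerate}[label=(\roman*)]
\item All $\ell$ slots of some coordinate are hit.
\item Some $\phi^\pi$ with top $z$ and $|\phi|>(\log z)^2$ is satisfied.
\item Some $\phi^\pi$ with top $z$ is satisfied, and more than $L$ coordinates $u>z^\beta$ of $\phi$ have $\pi(u)>0$ and a hit primary slot.
\end{enumerate}

A coordinate with a hit slot exceeds $C$, and it lies in the window of $O(1)$ stages. So, by Lemma~\ref{lemma:hits} with $U=\varnothing$, case (i) has probability $O(\sum_{z>C}z^{-8\eps\ell})=o(1)$.

Since $\F$ is unary, for any constant $B\ge1$ the maps with top $z$ satisfy
\begin{equation}\label{eq:unary}
\sum_\phi B^{|\phi|}w(\phi)\le\prod_{u\le z}(1+B/q_u)=O(z^B).
\end{equation}
By \eqref{eq:spread} and \eqref{eq:unary}, case (ii) has probability $O(\sum_{z>C}2^{-(\log z)^2}z^{4\ell})=o(1)$.

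In case (iii), each of the coordinates $u$ in question was exposed in a stage $i$ with $z^{\beta^2}<J_i<z$. The number of such stages is at most a constant $D$ that depends only on $\beta$ and $\delta$. Take
\[
k=\Bigl\lceil\frac{16\ell+2}{8\beta\eps}\Bigr\rceil\qquad\text{and}\qquad L=Dk.
\]
Then $k$ of these coordinates were exposed in the same stage. Given $\phi$, there are $\ell^{|\phi|}$ choices of $\pi$ and at most $2^{|\phi|}$ choices of these coordinates. By Lemma~\ref{lemma:hits} with $U=\phi^\pi$ and by \eqref{eq:unary}, case (iii) has probability $O(\sum_{z>C}z^{16\ell-8\beta\eps k})=o(1)$. This proves the claim. All the bounds are uniform in $n$ and $\F$.

Fix lists for which (i)--(iii) all fail. For each $u$, let $(u,\pi(u))$ be its first slot that is not hit, and let $x_u$ be the value of that slot. Suppose that $\phi\subseteq x$ for some $\phi\in\F$. Then $\phi^\pi$ is satisfied. Since (ii) and (iii) fail, $\phi^\pi$ is an item. Its top slot is therefore hit, contrary to the choice of $\pi$. Hence $x$ is an $\F$-coloring. \qed

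\begin{thebibliography}{99}

\bibitem{BBMST1} P. Balister, B. Bollob\'as, R. Morris, J. Sahasrabudhe, and M. Tiba, \emph{On the Erd\H os covering problem: the density of the uncovered set}, Invent. Math. \textbf{228} (2022), 377--414.

\bibitem{BBMST2} P. Balister, B. Bollob\'as, R. Morris, J. Sahasrabudhe, and M. Tiba, \emph{The Erd\H os--Selfridge problem with square-free moduli}, Algebra Number Theory \textbf{15} (2021), 609--626; arXiv:1901.11465.

\bibitem{Beck} J. Beck, \emph{An algorithmic approach to the Lov\'asz local lemma. I}, Random Structures Algorithms \textbf{2} (1991), 343--365.

\bibitem{BK} A. Bernshteyn and A. Kostochka, \emph{DP-colorings of hypergraphs}, European J. Combin. \textbf{78} (2019), 134--146.

\bibitem{Erd} P. Erd\H os, \emph{On integers of the form $2^k+p$ and some related problems}, Summa Brasil. Math. \textbf{2} (1950), 113--123.

\bibitem{FFKPY} M. Filaseta, K. Ford, S. Konyagin, C. Pomerance, and G. Yu, \emph{Sieving by large integers and covering systems of congruences}, J. Amer. Math. Soc. \textbf{20} (2007), 495--517.

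\bibitem{HSS} B. Haeupler, B. Saha, and A. Srinivasan, \emph{New constructive aspects of the Lov\'asz local lemma}, J. ACM \textbf{58} (2011), Art. 28.

\bibitem{Hou} B. Hough, \emph{Solution of the minimum modulus problem for covering systems}, Ann. of Math. \textbf{181} (2015), 361--382.

\bibitem{KS} K. Kolipaka and M. Szegedy, \emph{Moser and Tardos meet Lov\'asz}, Proc. 43rd ACM STOC (2011), 235--244.

\bibitem{MT} R. Moser and G. Tardos, \emph{A constructive proof of the general Lov\'asz local lemma}, J. ACM \textbf{57} (2010), Art. 11.

\bibitem{WM} T. Walker Mackay, \emph{Covering systems for polynomial rings in one variable}, arXiv:2611.36325 (2026).

\end{thebibliography}

\end{document}
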